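# The Boden–Hu conjecture via nonsplit extensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hoffmann determined the ranks and degrees for which varying the weights always gives a small resolution of the moduli space of parabolic bundles. We give a short proof of his classification. The only fibres that have to be examined are those on which stability means that a sequence of ordinary extensions is nonsplit. Their dimensions can be read off from towers of projective bundles.

## 1. Introduction

Let $X$ be a smooth connected projective curve of genus $g\ge2$ over an algebraically closed field. Fix a point $P\in X$ and integers $0<s<N$. A *weight vector* is a sequence $0<\alpha_1<\dots<\alpha_N<1$ with sum $s$. Let $M^\alpha$ be the moduli space of $\alpha$-semistable parabolic bundles of rank $N$ and underlying degree $-s$, with a full flag at $P$.

A weight vector $\beta$ is *generic* if no proper nonempty subsum of its entries is an integer. It is *near* $\alpha$ if $d+\sum_{n\in I}\alpha_n<0$ implies $d+\sum_{n\in I}\beta_n<0$ for all $d\in\mathbb Z$ and all index sets $I$. For generic $\beta$ near $\alpha$, changing the weights gives a resolution
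$$\phi_\beta:M^\beta\to M^\alpha .$$
It is *small* (resp. *semismall*) if, for every $d>0$, the locus of fibres of dimension $\ge d$ has codimension $>2d$ (resp. $\ge 2d$). Boden and Hu [BH] conjectured that some $\phi_\beta$ is always small.

**Theorem (Hoffmann [H]).** *Put $t=\min(s,N-s)$.*

*(a) Suppose that $t\le2$, or that $t=3$ and $N\le10$, or that $N\le8$. Then near every $\alpha$ there is a generic $\beta$ for which $\phi_\beta$ is small.*

*(b) In all other cases there is an $\alpha$ such that $\phi_\beta$ is not semismall for any generic $\beta$ near $\alpha$.*

**Previous work.** Hoffmann's is the only proof I know. It parametrises multiple extensions by solving nonabelian Čech equations. It then constructs stable extensions, proves that the loci with a given order of factors are closed, and computes their dimensions using a torus action. This describes all fibres and yields a numerical criterion, which is then solved. Reineke's smallness theorem for quiver moduli [R] assumes a symmetry of the Euler form that fails here.

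**What is new.** The theorem is not new; the contribution is the proof. If at most three nonzero numbers have sum zero, then one of them is alone in its sign. Applied to the $\beta$-degrees of the stable factors, this observation turns $\beta$-stability into nonsplitness. The counterexamples have three factors. The positive cases have at most three, with one exception, where our choice of $\beta$ produces the same sign pattern.

Consequently Proposition 1 below replaces Sections 2 and 3 of [H]. It needs no moduli of multiple extensions and no torus action, and nonemptiness and closedness come for free. In the numerical part, comparing second largest weights replaces the equality analysis of [H, Lemma 6.1].

**Credits.** The form $\Delta$, the direction $v$, the two patterns of counterexamples, the parity argument, and the bounds reached in Cases 1 and 3 of Section 5 come from [H]. All are proved here. For two factors, Proposition 1 is the usual wall-crossing description [BH, Theorem 3.1]. Stability with a single exceptional sign is familiar from framed quiver moduli [ER]. Unions of projective towers occur in [FST] as fibres of a different, forgetful map.

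Sections 2–5 contain the whole proof. An appendix, not needed for it, recovers Hoffmann's general fibre theorem and criterion.

## 2. Background

Put $S=\{\alpha_1,\dots,\alpha_N\}$. For $A\subseteq S$, let $\sigma(A)$ be the sum of its elements. A *bundle of type $A$* is a vector bundle of rank $|A|$ with a full flag at $P$ weighted by $A$. Its parabolic degree is its underlying degree plus $\sigma(A)$.

A *block* is a nonempty $A\subseteq S$ with $\sigma(A)\in\mathbb Z$. Blocks satisfy $1\le\sigma(A)\le|A|-1$, so a partition of $S$ into blocks has at most $t$ parts.

We use the following foundational facts [MS, S, BH].

* The $\alpha$-semistable bundles of parabolic degree $0$ form an abelian category of finite length, closed under extensions. Subobjects are the subbundles of parabolic degree $0$. The simple objects are the stable bundles, and their endomorphisms are scalars. There are no nonzero maps between objects with no common composition factor.
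* For each block $A$ of size $r$, the stable objects of type $A$ have a nonempty moduli space of dimension $(g-1)r^2+1+\binom r2$, dense in the semistable one.
* The points of $M^\alpha$ are the sums $E_1\oplus\dots\oplus E_L$ of stable objects whose types partition $S$ into blocks. Each partition gives a locally closed stratum, whose dimension is the sum of the dimensions above.
* The duality $E\mapsto E^\vee(-P)$ replaces each weight $a$ by $1-a$ and $s$ by $N-s$. It negates parabolic degrees, reverses composition series, and identifies the corresponding maps $\phi_\beta$.

Write $\{x\}$ for the fractional part of $x$. For $A,B\subseteq S$, put
$$e(A,B)=\sum_{a\in A,\ b\in B}\bigl(g-1+\{b-a\}\bigr),\qquad \Delta(A,B)=e(B,A)-e(A,B).$$
Both are additive in each argument, and $\Delta$ is antisymmetric. The moduli space for a block $A$ has dimension $1+e(A,A)$. So the stratum $\Sigma$ of a partition $A_1,\dots,A_L$ satisfies
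$$\operatorname{codim}\Sigma=\sum_{i\ne j}e(A_i,A_j)-(L-1).\tag{1}$$

Let $E,E'$ have parabolic degree $0$ and types $A,B$. In local bases adapted to the flags, a parabolic map $E\to E'$ is a matrix whose $(b,a)$ entry vanishes at $P$ whenever $a>b$. Let $\operatorname{inv}(A,B)$ be the number of *inversions*, that is, of pairs $(a,b)\in A\times B$ with $a>b$. Then $\mathcal Hom(E,E')$ is a vector bundle of degree
$$|B|\sigma(A)-|A|\sigma(B)-\operatorname{inv}(A,B)=-\sum_{a,b}\{b-a\}.$$
Exact sequences of parabolic bundles split locally, by lifting adapted bases. Hence extensions are classified by $H^1$ of $\mathcal Hom$, also in families. Riemann–Roch gives
$$\dim\operatorname{Ext}^1(E,E')=e(A,B)\quad\text{if }\operatorname{Hom}(E,E')=0.\tag{2}$$

Finally, for distinct weights $a,b$ we have
$$\{a-b\}-\{b-a\}=1-2\{b-a\}=\operatorname{sgn}(b-a)+2(a-b).$$
So for disjoint $A,B$ of sizes $p,q$,
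$$\Delta(A,B)=\sum_{a,b}\bigl(1-2\{b-a\}\bigr)=pq+2q\,\sigma(A)-2p\,\sigma(B)-2\operatorname{inv}(A,B).\tag{3}$$

## 3. The fibres we need

Let $\beta$ be generic near $\alpha$, and put $\theta(A)=\sum_{\alpha_n\in A}(\beta_n-\alpha_n)$. This is the $\beta$-degree of an object of type $A$.

Fix a point $E_1\oplus\dots\oplus E_L$ of $M^\alpha$ with $L\ge2$ and types $A_1,\dots,A_L$. The $E_i$ are pairwise nonisomorphic, since their types differ. The numbers $\theta(A_i)$ are nonzero and have sum zero. Call the partition *lopsided* if exactly one of these numbers is negative or exactly one is positive. **This is automatic for $L\le3$.**

Let $F(A_1,\dots,A_L)\subseteq M^\beta$ be the set of $\beta$-stable bundles $V$ that have a composition series
$$0=V_0\subset V_1\subset\dots\subset V_L=V,\qquad V_l/V_{l-1}\cong E_l .$$
The fibre of $\phi_\beta$ is the union of these sets over all orderings of the blocks. Call an ordering *admissible* if $\theta(A_1)<0<\theta(A_L)$. Other orderings give the empty set, because $V_1$ or $V_{L-1}$ destabilises $V$.

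**Proposition 1.** *For an admissible ordering of a lopsided partition, $F=F(A_1,\dots,A_L)$ is the image of an iterated projective bundle under an injective morphism. It is nonempty, and*
$$\dim F=\sum_{i<j}e(A_j,A_i)-(L-1).\tag{4}$$

*Proof.* Duality negates $\theta$, reverses the ordering and swaps the arguments of $e$. So we may assume that $\theta(A_1)$ is the only negative value.

*Step 1: stable means nonsplit.* Subbundles of negative $\alpha$-degree have negative $\beta$-degree, so only subobjects can destabilise $V$. A proper nonempty union of the blocks has $\theta<0$ exactly when it contains $A_1$. Hence $V$ is $\beta$-stable if and only if
$$\text{every nonzero subobject has }E_1\text{ as a composition factor.}\tag{$*$}$$
Equivalently, none of $E_2,\dots,E_L$ embeds in $V$.

Neither $V/V_l$ nor $V_{l-1}$ has the factor $E_l$. So an embedded copy of $E_l$ lies in $V_l$ and is a complement to $V_{l-1}$. Thus $(*)$ holds if and only if all the extensions
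$$0\to V_{l-1}\to V_l\to E_l\to0\qquad(l\ge2)$$
are nonsplit. This last equivalence holds equally for the shorter chains $V_1\subset\dots\subset V_m$.

*Step 2: the tower.* We construct varieties $T_l$ carrying families of all the $V_l$ obtained by successive nonsplit extensions. Let $T_1$ be a point, carrying $E_1$.

Given $T_{l-1}$ with its family $\mathcal V$, let $\pi:X\times T_{l-1}\to T_{l-1}$ be the projection. There are no nonzero maps from $E_l$ to members of $\mathcal V$. By (2) and cohomology and base change,
$$R=R^1\pi_*\mathcal Hom(E_l,\mathcal V)$$
is a vector bundle of rank $\sum_{i<l}e(A_l,A_i)>0$, and its formation commutes with base change. Let $T_l$ be the projective bundle of lines in $R$. Since the zeroth direct image vanishes, the tautological inclusion $\mathcal O(-1)\to R_{T_l}$ is the class of an extension
$$0\to\mathcal V_{T_l}\to\mathcal V'\to E_l\boxtimes\mathcal O(-1)\to0$$
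on $X\times T_l$. This $\mathcal V'$ is the next family.

By Step 1 we obtain a morphism $T_L\to M^\beta$ with image $F$. The dimension of $T_L$ is the right side of (4).

*Step 3: injectivity.* Each $V_l$ in these families has only scalar endomorphisms. Indeed, an endomorphism $f$ preserves $V_1$ and acts on it by a scalar $\lambda$. The image of $f-\lambda$ has no factor $E_1$, so it is zero by $(*)$.

Suppose two points of $T_l$ give isomorphic bundles. The isomorphism matches their subobjects $V_{l-1}$, because $\operatorname{Hom}(V_{l-1},E_l)=0$. By induction, the two points lie over the same point of $T_{l-1}$. Their extension classes differ by automorphisms of $V_{l-1}$ and $E_l$, hence by a scalar. So the points coincide. ∎

Put $D=D(A_1,\dots,A_L)=\sum_{i<j}\Delta(A_i,A_j)$. Equations (1) and (4) give
$$\operatorname{codim}\Sigma-2\dim F=L-1-D.\tag{5}$$
For three blocks $A,B,C$ we always write $p,q,r$ for their sizes, and
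$$x=\Delta(A,B),\qquad y=\Delta(B,C),\qquad z=\Delta(C,A).$$
Then $D(A,B,C)=x+y-z$. By duality, we assume $s\le N/2$ in the next two sections.

## 4. Proof of (b)

It suffices to find a weight vector and a partition $A,B,C$ with $y=3$ and $x=z\ge3$. The three cyclic rotations of $(A,B,C)$ then have $D=3$, $3$ and $2x-3$. For any generic $\beta$ near $\alpha$, one of them is admissible, because somewhere around the cycle $\theta$ passes from positive to negative. For that rotation, (5) gives $\operatorname{codim}\Sigma<2\dim F$. So $\phi_\beta$ is not semismall.

In both constructions, $p=N-6$ and $q=r=3$.

**The case $s\ge4$, $N\ge9$.** Take
$$B=\{\tfrac3{12},\tfrac4{12},\tfrac5{12}\},\qquad C=\{\tfrac7{12},\tfrac8{12},\tfrac9{12}\}.$$
Let $A$ consist of $N-s-3$ distinct numbers close to $0$ and $s-3$ distinct numbers close to $1$, with total $s-3$. The inversion numbers of $(A,B)$, $(B,C)$, $(C,A)$ are $3(s-3)$, $0$, $3(N-s-3)$. By (3),
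$$(x,y,z)=(N-6,\ 3,\ N-6).$$

**The case $s=3$, $N\ge11$.** Choose $0<\eta_0<\eta_1<\dots<\eta_{N-8}$ with total less than $1/20$. Take
$$A=\Bigl\{\eta_1,\dots,\eta_{N-8},\ \tfrac6{20},\ \tfrac{14}{20}-\sum_{i\ge1}\eta_i\Bigr\},\quad B=\{\tfrac5{20},\tfrac7{20},\tfrac8{20}\},\quad C=\{\eta_0,\ \tfrac9{20},\ \tfrac{11}{20}-\eta_0\}.$$
Each block has sum $1$, and the inversion numbers are $4$, $3$, $2(N-7)$. By (3),
$$(x,y,z)=(N-8,\ 3,\ N-8).$$
This proves (b). ∎

## 5. Proof of (a)

List the elements of a block in decreasing order, as in $a_1>a_2>\cdots$. A *pair* is a block of size $2$; its sum is necessarily $1$.

**Lemma 2.** *Let $A,B$ be disjoint blocks of sum $1$ and sizes $p,q$.*

*(i) If $a_j>b_2$, then $\Delta(A,B)\le(p-2)(q-2)-2(j-2)(q-1)$.*

*(ii) If $A$ is a pair and $\Delta(A,B)>0$, then $q\ge3$ and $b_3>a_2$. In particular, by antisymmetry, $\Delta$ vanishes between two pairs.*

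*Proof.* Formula (3) reads
$$\Delta(A,B)=(p-2)(q-2)+4(q-1)-2\operatorname{inv}(A,B).$$
If $a_j>b_2$, then $\operatorname{inv}(A,B)\ge j(q-1)$, which gives (i).

In (ii) we have $b_1+b_2\le1=a_1+a_2$, so $a_1>b_1$ or $a_2>b_2$. Either way, $b_1$ and $b_2$ together contribute at least two inversions. If all other elements of $B$ were below $a_2$, we would have $\operatorname{inv}(A,B)\ge2(q-1)$, and so $\Delta(A,B)\le0$. ∎

**Choice of $\beta$.** For $A\subseteq S$, put
$$v(A)=\Delta(A,S),\qquad w(A)=\begin{cases}|A|-N&\text{if }\alpha_1\in A,\\ |A|&\text{otherwise.}\end{cases}$$
Both functions are additive and vanish on $S$. Define $\beta$ by
$$\theta=\varepsilon v+\varepsilon^2w .$$
For small $\varepsilon>0$, this is a weight vector near $\alpha$. It is generic, because $w$ vanishes on no proper nonempty subset. Moreover, $\theta(A)$ has the sign of $v(A)$ whenever $v(A)\ne0$.

By (5), it suffices to show that every partition into $L\ge2$ blocks is lopsided, and that its admissible orderings satisfy $D<L-1$. We have $L\le s\le4$.

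**Two blocks.** Here $D=\Delta(A_1,A_2)=v(A_1)\le0$.

**Four blocks.** Here $N=8$ and all blocks are pairs. By Lemma 2(ii), $D=0$ and all $v(A_i)=0$. Thus $\theta(A_i)=\varepsilon^2w(A_i)$ is negative for exactly one $i$, and the partition is lopsided.

**Three blocks.** Let $(A,B,C)$ be admissible. Then $x-z=v(A)\le0$ and $z-y=v(C)\ge0$, so $D=x+y-z\le\min(x,y,z)$. Suppose that $D\ge2$. Then:

* $x,y,z\ge2$. In particular, at most one block is a pair.
* If two blocks have size $3$, then $x,y,z\ge3$. Indeed, by (3), $D\equiv pq+qr+rp\pmod2$, so $D$ is odd.

These conclusions are invariant under cyclic relabelling of the blocks. We derive a contradiction from them in each possible case.

*Case 1: $s=3$, $N\le10$, and one block, say $C$, is a pair.* All blocks have sum $1$. Since $z>0$, Lemma 2(ii) gives $a_3>c_2$. Since $y>0$, Lemma 2(i) with $j=2$ gives $c_2>b_2$. So $a_3>b_2$. As $p+q\le8$, Lemma 2(i) now gives
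$$x\le(p-4)(q-2)-2\le(4-q)(q-2)-2<0 .$$

*Case 2: $s=3$, $N\le10$, and no block is a pair.* The sizes are $3,3,3$ or $3,3,4$ in some order, so $x,y,z\ge3$. The second largest elements cannot increase all the way around the cycle, so we may assume $a_2>b_2$. Lemma 2(i) gives $x\le(p-2)(q-2)\le2$.

*Case 3: $s=4$, $N=8$.* The sizes are $2,3,3$ in some order, so $x,y,z\ge3$. For $(a,b,c)\in A\times B\times C$, the number $\{b-a\}+\{c-b\}+\{a-c\}$ is a positive integer. By (3),
$$24\le rx+py+qz=\sum_{a,b,c}\Bigl(3-2\bigl(\{b-a\}+\{c-b\}+\{a-c\}\bigr)\Bigr)\le pqr=18 .$$

Each case is contradictory. This proves (a), and with it the theorem. ∎

## Appendix: general fibres

Hoffmann's intermediate results [H, Theorems 3.4 and 4.3] were not needed above, but they also follow from Proposition 1. Call an ordering *$\beta$-negative* if $\theta(A_1\cup\dots\cup A_l)<0$ for $0<l<L$.

**Proposition 3.** *(i) For any generic $\beta$ near $\alpha$, the fibre over $E_1\oplus\dots\oplus E_L$ has $(L-1)!$ irreducible components. They are the closures of the sets $F$ for the $\beta$-negative orderings, and their dimensions are given by (4).*

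*(ii) Some $\phi_\beta$ is small if and only if every ordered partition of $S$ into $L\ge3$ blocks has a cyclic rotation with $D<L-1$. The same holds with "semismall" and "$\le$".*

*Proof.* (i) We may assume $L\ge2$. The partial sums $\theta(A_1\cup\dots\cup A_l)$, $0\le l<L$, are distinct. So each ordering has exactly one $\beta$-negative rotation, the one starting after the largest partial sum. This gives $(L-1)!$ such orderings, and all others have $F=\emptyset$.

Fix a $\beta$-negative ordering. Repeat Step 2 with the total space of $R$ in place of its projectivisation. This gives an irreducible family of all bundles with factors in this order. Stability is open, so $F$ is irreducible if it is nonempty.

The maps $\operatorname{Ext}^1(E_l,V_{l-1})\to\operatorname{Ext}^1(E_l,E_{l-1})\neq0$ are onto, since $H^2$ vanishes on a curve. So we can build $V$ with every $V_l/V_{l-2}$ nonsplit. A subobject $G\subseteq V$ with the factor $E_l$, $l\ge2$, also has the factor $E_{l-1}$; otherwise the image of $G\cap V_l$ would split $V_l/V_{l-2}$. Hence $V$ has composition series in the given order only, and it is $\beta$-stable.

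Choose a generic $\gamma$ near $\alpha$ for which $A_1$ is the only negative block. For instance, perturb by $\varepsilon w$, with the distinguished weight taken in $A_1$. Then $V$ is also $\gamma$-stable. The bundles stable for both $\beta$ and $\gamma$ form a common open subset $U$ of $M^\beta$ and $M^\gamma$, and it contains $V$.

Within $U$, the sets $F$ for $\beta$ and for $\gamma$ agree, for every ordering. Proposition 1 for $\gamma$ therefore gives (4) for our ordering. It also shows that $F\cap U$ is closed in $U$ for every ordering. So $V$ lies in the closure of no other $F$, which proves (i).

(ii) Equation (5) now holds for all $\beta$-negative orderings, and $\dim F>0$ when $L\ge2$. This gives necessity.

For sufficiency, take the $\beta$ of Section 5, for which the case $L=2$ was already settled. In a $\beta$-negative ordering, moving a proper initial segment with union $I$ to the end changes $D$ by
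$$-2\Delta(I,S\setminus I)=-2v(I)\ge0 .$$
So the $\beta$-negative rotation minimises $D$, and (5) finishes the proof. ∎
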